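\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}

\title[Common and Sidorenko equations]{Common and Sidorenko equations without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Pham, and Zhao determined which linear equations over $\FF_q$ are common and which are Sidorenko. The hard case, conjectured by Saad and Wolf, is that an equation in an even number of variables has neither property unless its coefficients cancel in pairs.

We give a short proof of the full theorem that uses no Fourier analysis and treats all finite fields alike. The idea is to weight the elements of $\FF_q$ by independent Gaussians. The expected weight of a tuple is then the number of ways to split it into pairs of equal entries. Unless the coefficients cancel in pairs, this number has the same average over solutions as over all tuples.
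\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two long-studied properties of a graph $H$ say that randomness minimizes the density of its copies. The graph is \emph{Sidorenko} if this holds among host graphs of a given edge density, and \emph{common} if it holds for monochromatic copies in two-colorings of a large clique. Neither property is well understood. Thomason \cite{T} showed that $K_4$ is not common, and a counterexample to Sidorenko's conjecture \cite{Si} that all bipartite graphs are Sidorenko was recently announced \cite{O}. Saad and Wolf \cite{SW} began the systematic study of the arithmetic versions, in which copies of $H$ are replaced by solutions of linear equations. For a single equation, the definitions are as follows.

\begin{definition}
Let $L(\bx)=a_1x_1+\cdots+a_kx_k$ have coefficients in $\FF_q$. The equation $L=0$ is \emph{Sidorenko} if, for all $n$, each set $A\subseteq\FF_q^n$ has at least $|A|^k/q^n$ solutions $\bx\in A^k$. It is \emph{common} if, for all $n$, each two-coloring of $\FF_q^n$ has at least $2^{1-k}q^{n(k-1)}$ monochromatic solutions.
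\end{definition}

A \emph{pairing} is a partition of a set into two-element subsets. We call a pairing of $[k]=\{1,\dots,k\}$ \emph{canceling} if $a_i+a_j=0$ for each of its pairs $\{i,j\}$.

Equations in an odd number of variables with nonzero coefficients are common, by a result of Cameron, Cilleruelo, and Serra \cite{CCS}. Saad and Wolf observed that a canceling pairing makes an equation Sidorenko, and they conjectured that for even $k$ an equation without one is not even common. Fox, Pham, and Zhao proved the conjecture and obtained the following classification.

\begin{theorem}[{\cite[Theorem 1.4]{FPZ}}]\label{thm:main}
Suppose that $a_1,\dots,a_k\in\FF_q$ are nonzero. The equation $a_1x_1+\cdots+a_kx_k=0$ is
\begin{enumerate}
\item[(a)] both Sidorenko and common, if it has a canceling pairing;
\item[(b)] neither Sidorenko nor common, if $k$ is even and it has no canceling pairing;
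\item[(c)] common but not Sidorenko, if $k$ is odd.
\end{enumerate}
\end{theorem}

The difficulty lies in (b). The proof in \cite{FPZ} expresses the number of solutions through the Fourier transform and builds a function from random Fourier coefficients. These have to be conjugate symmetric, so their distribution is chosen separately for odd and even $q$. Versteegen's extension to abelian groups \cite{V} also works by prescribing Fourier coefficients, as do the results on pairs of equations in \cite{AL,DLZ}.

In this note we randomize the values of the function instead. Characters, Fourier inversion, the symmetry constraint, and the division into cases by characteristic all disappear. What remains is one counting observation, Lemma~\ref{lem:shift}, together with the fact that the $m$th moment of a standard Gaussian is the number of pairings of an $m$-element set.

From \cite{FPZ} we keep the principle that a random variable of mean zero that is sometimes positive must sometimes be negative. It was applied earlier to graphs with random edge signs by Antol\'in Camarena, Cs\'oka, Hubai, Lippner, and Lov\'asz \cite{ACHLL}. We also keep the standard random rounding of a function to a coloring. The arguments for (a) and (c) are essentially those of \cite{CCS,SW,FPZ}, and the Gaussian identity \eqref{eq:wick} is a case of the formula of Isserlis \cite{I}, also known as Wick's formula. The new step is the Gaussian computation in (b). Everything we use is proved below.

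\section{Proofs}\label{sec:proofs}

Fix $L$ with nonzero coefficients, and let $V=\FF_q^n$ with $n\ge1$. We use $\E$ for an average over a finite set and $\EE$ for an expectation over Gaussians. For $f\colon V\to\RR$, put
\[
\Lambda(f)=\E_{\bx\in V^k:\,L(\bx)=0}\,f(x_1)\cdots f(x_k)
\qquad\text{and}\qquad
D(f)=\Lambda(f)-(\E f)^k.
\]
Thus $D(f)$ is the average of $f(x_1)\cdots f(x_k)$ over the $|V|^{k-1}$ solutions minus its average over all of $V^k$. Being Sidorenko means that $D(1_A)\ge0$ for all $n$ and $A$, and being common means that $\Lambda(1_A)+\Lambda(1-1_A)\ge2^{1-k}$ for all $n$ and $A$. The first property implies the second, because $\alpha^k+(1-\alpha)^k\ge2^{1-k}$ for $0\le\alpha\le1$.

\begin{lemma}\label{lem:shift}
Let $I\subseteq[k]$ satisfy $\sum_{i\in I}a_i\ne0$. Suppose that $F\colon V^k\to\RR$ is unchanged whenever the same vector is added to all the entries $x_i$ with $i\in I$. Then $F$ has the same average over the solutions of $L=0$ as over $V^k$.
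\end{lemma}

\begin{proof}
These additions partition $V^k$ into classes of size $|V|$, and $F$ is constant on each class. Adding $v$ changes $L(\bx)$ by $(\sum_{i\in I}a_i)v$, so each class contains exactly one solution.
\end{proof}

Let $c,t\in\RR$. In the expansion of $\prod_i(c+tf(x_i))$, every term except $t^k\prod_i f(x_i)$ omits some variable $x_j$, so Lemma~\ref{lem:shift} applies to that term with $I=\{j\}$. Hence
\begin{equation}\label{eq:affine}
D(c+tf)=t^kD(f).
\end{equation}
Also, since the zero tuple is a solution,
\begin{equation}\label{eq:point}
D(1_{\{0\}})=|V|^{1-k}-|V|^{-k}>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) After relabeling, the equation reads $M(\bx)=M(\mathbf y)$ for a linear form $M$ in $k/2$ variables. Let $r(z)$ count the $\bx\in A^{k/2}$ with $M(\bx)=z$. By Cauchy--Schwarz, the number of solutions in $A$ is
\[
\sum_{z\in V}r(z)^2\ge\frac1{|V|}\Big(\sum_{z\in V}r(z)\Big)^2=\frac{|A|^k}{|V|}.
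\]
So the equation is Sidorenko, and therefore common.

\medskip
\noindent (b) We first find $h\colon\FF_q\to\RR$ with $D(h)<0$. Let the $q$ values of $h$ be independent standard Gaussians. The $m$th moment of a standard Gaussian is $(m-1)(m-3)\cdots1$ for even $m$ and $0$ for odd $m$, which is the number of pairings of an $m$-element set. Applying this to each set $\{i:x_i=y\}$ and using independence, we get
\begin{equation}\label{eq:wick}
\EE\,h(x_1)\cdots h(x_k)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}1_{x_i=x_j}
\qquad\text{for all }\bx\in\FF_q^k,
\end{equation}
where $\pi$ runs over the pairings of $[k]$. By hypothesis, each $\pi$ contains a pair $I=\{i,j\}$ with $a_i+a_j\ne0$. The summand for $\pi$ is unchanged when the same element is added to $x_i$ and $x_j$. By Lemma~\ref{lem:shift}, it has the same average over the solutions as over $\FF_q^k$. Summing over $\pi$ gives
\[
\EE\,D(h)=0.
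\]
By \eqref{eq:point}, the polynomial $D$ is positive on a nonempty open subset of $\RR^{\FF_q}$, so $D(h)>0$ with positive probability. Hence $D(h)<0$ for some $h$.

It remains to turn this $h$ into a coloring. Let $f=\frac12+\varepsilon(h-\E h)$, with $\varepsilon>0$ small enough that $0\le f\le1$. Since $\E f=\frac12$ and $k$ is even, \eqref{eq:affine} gives
\[
\Lambda(f)+\Lambda(1-f)=2^{1-k}+2\varepsilon^kD(h)<2^{1-k}.
\]
Independently color each $v\in\FF_q^n$ red with probability $f(\bar v)$, where $\bar v$ is the first coordinate of $v$, and blue otherwise. A solution $\bx$ with distinct entries is monochromatic with probability $\prod_i f(\bar x_i)+\prod_i(1-f(\bar x_i))$. The average of this expression over all solutions is $\Lambda(f)+\Lambda(1-f)$, because the first coordinates of a uniform solution in $\FF_q^n$ form a uniform solution in $\FF_q$. For $i\ne j$, the proportion of solutions with $x_i=x_j$ is $q^{-n}$, by Lemma~\ref{lem:shift}: take $I$ to consist of a third index if $k>2$, and take $I=\{1,2\}$ if $k=2$. So the expected proportion of monochromatic solutions is at most
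\[
\Lambda(f)+\Lambda(1-f)+\binom k2q^{-n},
\]
which is less than $2^{1-k}$ for all large $n$. Thus the equation is not common, and therefore not Sidorenko.

\medskip
\noindent (c) For odd $k$, \eqref{eq:affine} gives $D(1-f)=-D(f)$. A set $A$ of density $\alpha$ therefore satisfies
\[
\Lambda(1_A)+\Lambda(1-1_A)=\alpha^k+(1-\alpha)^k\ge2^{1-k},
\]
so the equation is common. It is not Sidorenko, since $D(1_{V\setminus\{0\}})=-D(1_{\{0\}})<0$ by \eqref{eq:point}.
\end{proof}

\section{Concluding Remarks}

The Gaussian average shows why pairings decide the problem. Let $k$ be even and let $L$ have arbitrary nonzero coefficients. If $\pi$ is canceling, then all $q^{k/2}$ tuples in $\FF_q^k$ that are constant on its pairs are solutions, so $\pi$ contributes $q^{1-k/2}-q^{-k/2}$ to $\EE\,D(h)$. Every other pairing contributes zero, and so
\[
\EE\,D(h)=(q-1)\,q^{-k/2}\cdot\#\{\text{canceling pairings of }L\}.
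\]

The classification of equations with some zero coefficients \cite[Theorem 1.5]{FPZ} also follows, by the same perturbation of the density as in that paper. Appending $\ell\ge1$ variables with coefficient zero multiplies $\Lambda(f)$ by $(\E f)^\ell$, so an equation with a canceling pairing stays Sidorenko. If there is no such pairing, then we can center and scale the function $h$ from (b), or $-1_{\{0\}}$ when $k$ is odd, to get $g\colon\FF_q\to[-\frac14,\frac14]$ with $\E g=0$ and $D(g)=-\delta<0$. For $\frac14\le c\le\frac34$, rounding $c+g$ as above gives an expected proportion of monochromatic solutions that tends to
\[
\varphi(c)=c^\ell\big(c^k-\delta\big)+(1-c)^\ell\big((1-c)^k-(-1)^k\delta\big).
\]
For even $k$ we have $\varphi(\frac12)<2^{1-k-\ell}$. For odd $k$ we have $\varphi(\frac12)=2^{1-k-\ell}$ and $\varphi'(\frac12)=-2^{2-\ell}\ell\delta<0$. In both cases the extended equation is neither common nor Sidorenko.

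Our argument does not replace that of Versteegen \cite{V}, which applies to general finite abelian groups and beats the random coloring by an amount depending only on $k$. We have made no estimate of this amount. Moreover, Lemma~\ref{lem:shift} needs multiplication by $\sum_{i\in I}a_i$ to be a bijection, and in a general abelian group this is stronger than being nonzero.

\end{document}
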